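# Integrable Lotka–Volterra systems on oriented graphs: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, which skew-symmetric matrices with entries $0,\pm1$ define an integrable Lotka–Volterra system. The system is Liouville integrable with rational integrals exactly when its oriented graph is built from round graphs by substitution. Equivalently, the graph avoids explicit configurations with at most five vertices. Every other system fails to be meromorphically integrable by quadratures, already near one edge of the simplex. We also classify the superintegrable systems.

## 1. Introduction

For a skew-symmetric $n\times n$ matrix $A$, the Lotka–Volterra vector field
$$X:\qquad \dot x_i=x_i\sum_jA_{ij}x_j$$
is Hamiltonian, with $H=x_1+\dots+x_n$ and $\{x_i,x_j\}=A_{ij}x_ix_j$. It is *Liouville integrable* if $H$ is one of $n-\frac12\operatorname{rank}A$ independent functions in involution. Damianou, Evripidou, Kassotakis and Vanhaecke [DEKV] single out the problem of deciding for which $A$ the system is integrable.

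The most studied case is $A_{ij}\in\{0,\pm1\}$. Then $A$ defines an oriented graph $G$, with $i\to j$ when $A_{ij}=1$, and we call the system $\mathrm{LV}(G)$. Visomirski and Griffin [VG1, VG2] describe a combinatorial characterization of the integrable graphs as their ultimate goal. We give such a characterization.

### Previous results

Integrability was known for the following graphs:

- directed paths and cycles [KM, M];
- the tournaments $B(2k+1,k)$ [B, I1, I2], where $B(n,k)$, $n>2k$, is the graph on $\mathbb Z/n$ with $i\to i+1,\dots,i+k$;
- transitive tournaments [KKQTV];
- the Toeplitz tournaments $\mathrm{LV}(n,k)$ with $n>2k+1$ [DEKV];
- skip-vertex graphs, spoked cycles and anti-cloned balanced tournaments [VG1, VG2].

Cloning a vertex preserves integrability [EKV], and so does substitution under additional hypotheses [PG, VG1]. Integrability of all $B(n,k)$ is recorded as a conjecture in [VG1, VG2]. See [KMQ] for weighted families and [MEWC] for a related sufficient condition for quantum systems.

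The existing classifications treat graphs with at most six vertices [VG1, VG2] and tournaments with at most seven [PG]. Their evidence for non-integrability is numerical.

### Definitions

Let $N^+(a)$ and $N^-(a)$ be the out- and in-neighbourhood of a vertex $a$.

A graph is **round** if its vertices can be labelled by $\mathbb Z/n$ so that, for suitable integers $0\le d_i^\pm<n$,
$$N^+(i)=\{i+1,\dots,i+d_i^+\},\qquad N^-(i)=\{i-d_i^-,\dots,i-1\}.$$

To **substitute** $G_2$ for a vertex $v$ of $G_1$ is to replace $v$ by a copy of $G_2$, joining every vertex of the copy to the rest of $G_1$ exactly as $v$ was joined.

A **tangle** is either a pair of non-adjacent vertices, or a triple $\{p,b,r\}$ with $p\to b\to r$ and $p\not\to r$. A vertex set contains no tangle exactly when it induces a transitive tournament. A vertex $s\notin C$ **splits** a set $C$ if $A_{sc}$ is not constant for $c\in C$.

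A **bad configuration** consists of a neighbourhood $W=N^+(a)$ or $W=N^-(a)$, a tangle $C\subseteq W$, and a vertex $s\notin W$ that splits $C$. It involves at most five vertices. For example, $1\to2\leftarrow3\to4$ is bad, with $a=3$, $C=\{2,4\}$, $s=1$.

Finally, $X$ is **integrable by quadratures** on a connected open set $U\subseteq\mathbb C^n$ if there are meromorphic 1-forms $\theta_1,\dots,\theta_{n-1}$ on $U$ such that
$$\theta_i(X)=0,\qquad \Omega_i:=\theta_1\wedge\dots\wedge\theta_i\ \text{ is closed for every }i,\qquad \Omega_{n-1}\not\equiv0 .$$
This is the notion of a solvable structure [BH].

It is a weak requirement. Suppose $X=Y_1,\dots,Y_r$ are independent commuting meromorphic vector fields with $n-r$ independent common first integrals $F_j$. Then one can take the forms $dF_j$, followed by forms $\tau_2,\dots,\tau_r$ with $\tau_i(Y_j)=\delta_{ij}$. Thus the notion includes meromorphic Liouville integrability, non-commutative integrability and superintegrability. Only the $dF_j$ need be meromorphic, so logarithmic and Darboux integrals are covered too.

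### Results

Let $\Delta_{ab}=\{ze_a+(1-z)e_b:0\le z\le1\}$ be a closed edge of the standard simplex.

**Theorem A.** *For an oriented graph $G$, the following are equivalent.*

1. *$\mathrm{LV}(G)$ is Liouville integrable with rational first integrals.*
2. *For every edge $a\to b$, the system is integrable by quadratures on some neighbourhood of $\Delta_{ab}$ in $\mathbb C^n$.*
3. *$G$ has no bad configuration.*
4. *$G$ is obtained from round graphs by repeated substitution.*

In particular, integrability can be decided in time $O(n^5)$. A bad configuration also excludes integrability by functions real-analytic near the closed simplex, since these extend to a complex neighbourhood.

The **reduction** of $G$ is obtained by deleting isolated vertices and keeping one vertex from each class of vertices with equal rows in $A$.

**Theorem B.** *$\mathrm{LV}(G)$ has $n-1$ independent rational first integrals if and only if $\operatorname{rank}A\le2$, or the reduction of $G$ is a transitive tournament, possibly with the edge from source to sink deleted.*

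**Corollary C.** *With integrability understood as in Theorem A:*

1. *Every $B(n,k)$ is integrable.*
2. *A tournament is integrable if and only if it is built by substitution from single edges and the tournaments $B(2k+1,k)$. The seven 7-vertex tournaments left undecided in [PG] are not integrable.*
3. *The Toeplitz system $\mathrm{LV}(n,k)$ of [DEKV], $0\le k<n$, is integrable if and only if $2k\le n$ or $k=n-1$.*

The negative statements concern integrals that are meromorphic up to the boundary of the simplex. We make no claim about functions analytic only on the open orthant, and we do not classify matrices with arbitrary real entries.

The implication (1)⇒(2) of Theorem A follows from the remark above, applied to the Hamiltonian vector fields of the integrals. We prove (3)⇒(4) in §2, (4)⇒(1) in §§3–4, and (2)⇒(3) in §5.

## 2. Graphs without bad configurations

A *module* is a vertex set $M$ split by no vertex outside it. It is *nontrivial* if $2\le|M|<n$. A graph with a nontrivial module is a substitution of two smaller induced subgraphs. Condition (3) passes to induced subgraphs, so (3)⇒(4) follows by induction from the next statement.

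**Proposition 1.** *A graph with no bad configuration and no nontrivial module is round.*

*Proof.* We first show that every neighbourhood is a transitive tournament. Suppose $W=N^\pm(a)$ contains a tangle. Let $M$ be a connected component, with at least two vertices, of the hypergraph formed by the tangles in $W$. Since $a\notin M$, we reach a contradiction by showing that $M$ is a module. By connectedness, it suffices to show that no $s\notin M$ splits a tangle $C\subseteq M$.

For $s\notin W$ this is the hypothesis. Suppose $s\in W\setminus M$ splits $C$. No tangle in $W$ contains both $s$ and a vertex of $M$, so $s$ is adjacent to every vertex of $C$. Hence $C$ is the union of the nonempty sets
$$C^-=\{u\in C:u\to s\},\qquad C^+=\{w\in C:s\to w\}.$$
For $u\in C^-$ and $w\in C^+$ the triple $\{u,s,w\}$ is not a tangle, so $u\to w$. But none of the three kinds of tangle (a non-adjacent pair, an induced directed path on three vertices, a directed triangle) has such a partition. So $M$ is a module, as required.

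The rest is a theorem of Bang-Jensen [BJ], whose short proof we include. Graphs with $n\le2$ are round. For $n\ge3$ the graph is connected, since it has no nontrivial module.

Call an edge $v\to w$ *short* if there is no $u$ with $v\to u\to w$. Each vertex has at most one short outgoing edge and at most one short incoming edge. List $N^+(v)$ in transitive order as $w_1,\dots,w_d$. The edge $v\to w_1$ is short. If $w_j\to u\to w_{j+1}$, then $v,w_j,u\in N^-(w_{j+1})$, so $v\to u$. This would place $u$ in the list between $w_j$ and $w_{j+1}$. Hence $v\to w_1\to\dots\to w_d$ is a path of short edges, and the same holds for in-neighbourhoods.

The short edges therefore form a spanning directed path or cycle. Numbering the vertices along it gives a round labelling. ∎

## 3. Operations that preserve integrability

Let $L$ be a lattice with a rational skew form $\omega$. Let $\mathbb C(L)$ be the fraction field of its group algebra, with
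$$\{x^\mu,x^\nu\}=\omega(\mu,\nu)x^{\mu+\nu}.$$
Put $m(L)=\operatorname{rank}L-\frac12\operatorname{rank}\omega$. All subfields below contain $\mathbb C$. A Poisson-commutative subfield has transcendence degree at most $m(L)$; call it *complete* if equality holds. Call $F$ *integrable in $\mathbb C(L)$* if it lies in a complete subfield. Condition (1) says that $H$ is integrable in $\mathbb C(\mathbb Z^n)$, with $\omega=A$.

We use the following fact twice.

> $(*)$ Let $w:L\to\mathbb Z$ be linear and nonzero, and let $L'=\ker w$. Either $m(L')=m(L)-1$, or $m(L')=m(L)$ and some $\mu\in L'$ satisfies $\omega(\mu,\cdot)=cw$ with $c\ne0$.

Indeed, on restriction to $L'$ the rank of $\omega$ stays the same or drops by two. In the second case the radical of $L'$ has larger rank than that of $L$, and any $\mu$ in the former but not the latter will do.

A linear map $w:L\to\mathbb Z$ grades the Laurent polynomials. Write $\operatorname{in}P$ for the part of $P$ of lowest weight, and put $\operatorname{in}(P/Q)=\operatorname{in}P/\operatorname{in}Q$. The next lemma is a variant of Ziglin's lemma [Z].

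**Lemma 2.** *If $E$ is complete, so is the field $\operatorname{in}E$ generated by all $\operatorname{in}F$, $F\in E^\times$. In particular, if $F$ is integrable, so is $\operatorname{in}F$.*

*Proof.* The substitutions $x^\mu\mapsto t^{w(\mu)}x^\mu$ preserve the bracket. Taking the lowest power of $t$ in $\{F,F'\}=0$ gives $\{\operatorname{in}F,\operatorname{in}F'\}=0$.

Choose a translation-invariant total order on $L$ refining $w$. Let $v(P)$ be the least exponent of $P$, and put $v(P/Q)=v(P)-v(Q)$. Take algebraically independent $F_1,\dots,F_m\in E$, where $m=m(L)$. The polynomials of degree at most $d$ in them form a space of dimension $\binom{d+m}{m}$. Clearing denominators and using Gaussian elimination shows that $v$ takes that many values on this space, all of size $O(d)$. So $v(E^\times)$ has rank at least $m$.

Elements with linearly independent values of $v$ are algebraically independent, and $v(\operatorname{in}F)=v(F)$. Hence $\operatorname{trdeg}\operatorname{in}E\ge m$. ∎

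**Lemma 3.** *Let $L'\subseteq L$ with $L/L'$ torsion-free. If $F\in\mathbb C(L')$ is integrable in $\mathbb C(L)$, then it is integrable in $\mathbb C(L')$.*

*Proof.* By induction we may assume $L'=\ker w$. By Lemma 2, $F$ lies in a complete field $E$ generated by $w$-homogeneous elements. Put $E_0=E\cap\mathbb C(L')$. If $E=E_0$ we are done, since $m(L')\le m(L)$.

Otherwise take a homogeneous $Y\in E$ of nonzero weight. Then $E$ is algebraic over $E_0(Y)$, so $\operatorname{trdeg}E_0\ge m(L)-1$. This settles the first case of $(*)$.

In the second case, $x^\mu$ commutes with $\mathbb C(L')$ but not with $Y$. Since $Y$ commutes with everything algebraic over $E_0$, the element $x^\mu$ is transcendental over $E_0$. So $E_0(x^\mu)$ is complete in $\mathbb C(L')$. ∎

Giving weight 1 to some variables and weight 0 to the others, Lemmas 2 and 3 show that rational Liouville integrability passes to every principal submatrix of a rational matrix $A$. This holds even when the original integrals vanish on restriction, as they do in [DEKV].

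**Lemma 4.** *Condition (1) is preserved by substitution.*

*Proof.* Substitute $G_2$ for the vertex $v$ of $G_1$. Let $L_1,L_2$ be their lattices and $m_i=m(L_i)$. Write $x_k$ ($k\ne v$) for the remaining variables of $G_1$, $y_j$ for those of $G_2$, and $S=\sum y_j$.

The map $x_v\mapsto S$ is a Poisson embedding of fields that sends the Hamiltonian of $G_1$ to $H$. It gives a commutative field $E_1\ni H$ of transcendence degree $m_1$.

By Lemma 2, $S$ lies in a complete subfield of $\mathbb C(y)$ generated by homogeneous functions. Its degree-zero part $E_2$ has transcendence degree $m_2-1$. It commutes with $S$, and by Euler's identity with every $x_k$. The $x_k$, $S$ and the ratios $y_j/y_1$ ($j\neq1$) are algebraically independent. So $E=E_1E_2$ is commutative, of transcendence degree $m_1+m_2-1$.

The lattice $L$ of the new graph, with its form, is the kernel of
$$w(\mu_1,\mu_2)=(\mu_1)_v-\sum_j(\mu_2)_j$$
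in the orthogonal sum $L_1\oplus L_2$. In the first case of $(*)$, $E$ is complete.

In the second case we obtain a monomial Casimir $x^\mu$ of $\mathbb C(L)$. The derivation $x_k\mapsto0$, $y_j\mapsto\{y_j,S\}$ kills $E$ and sends $x^\mu$ to $-cSx^\mu\ne0$. So $x^\mu$ is transcendental over $E$, and $E(x^\mu)$ is complete. ∎

## 4. Round graphs are integrable

We obtain every round graph by degenerating the honeycomb case of the integrable systems of Goncharov and Kenyon [GK]. To fix conventions we prove that case directly; the switching argument is theirs.

### 4.1 The grid

Let $N\ge3$. Consider the directed grid on $(\mathbb Z/N)^2$, drawn on a torus, with edges
$$h_v:v\to v+(1,0),\qquad u_v:v\to v+(0,1).$$
Define a skew form on the edge lattice as follows. For a horizontal edge $h$ and a vertical edge $u$, put $\omega(h,u)=\frac12$ if they have the same head, and $\omega(h,u)=-\frac12$ if they have the same tail. All other pairs of edges are orthogonal. Let $L$ be the sublattice of cycles.

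A *cycle family* is a possibly empty union $C$ of vertex-disjoint directed cycles, viewed as an element of $L$. It has *class* $(a,b)$ if it has $Na$ horizontal and $Nb$ vertical edges. Put
$$Z_{ab}=\sum_{C\text{ of class }(a,b)}x^C .$$

**Proposition 5.** *The $Z_{ab}$ and the monomials $x^\mu$, for $\mu$ in the radical of $L$, generate a complete subfield of $\mathbb C(L)$.*

*Proof of commutativity.* Split each vertex $v$ into $v_{\rm in}$ and $v_{\rm out}$, carrying the incoming and outgoing edges respectively, and join them by a new edge $o_v$. The result is a regular honeycomb on a flat torus, whose three edge directions are the types $h,u,o$. Cycle families correspond bijectively to perfect matchings, by adding to $C$ the edges $o_v$ at the unvisited vertices.

Let $\varepsilon$ be the skew function on types with $\varepsilon(h,u)=\varepsilon(u,o)=\varepsilon(o,h)=1$. For a matching $M$, let $M(p)$ be the type of its edge at $p$. If $M,M'$ correspond to $C,C'$, then
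$$6\,\omega(C,C')=\sum_v\Big[\varepsilon\big(M(v_{\rm in}),M'(v_{\rm in})\big)-\varepsilon\big(M(v_{\rm out}),M'(v_{\rm out})\big)\Big].\tag{4.1}$$
To see this, note that by definition (4.1) holds with $\varepsilon$ replaced by the skew function $\varepsilon_0$ with $\varepsilon_0(h,u)=3$ and $\varepsilon_0(o,\cdot)=0$. Moreover $(\varepsilon_0-\varepsilon)(t,t')=\kappa(t)-\kappa(t')$, where $\kappa(h)=1$, $\kappa(u)=-1$, $\kappa(o)=0$. The $\kappa$-terms cancel between the two ends of each matched edge.

The symmetric difference of $M$ and $M'$ consists of disjoint simple loops. Orient them so that the edges of $M$ point towards the in-vertices. Each vertex of a loop then contributes $\varepsilon(\text{arriving type},\text{departing type})$ to (4.1). So the contribution of a loop is a fixed multiple of its total turning angle. For a non-contractible simple loop on a flat torus, this angle is zero.

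Exchange $M$ and $M'$ along all contractible loops. This involution preserves both classes and the sum $C+C'$. It reverses the contractible loops, so it changes the sign of $\omega(C,C')$. Hence $\{Z_{ab},Z_{a'b'}\}=0$.

*Proof of completeness.* Decompose $L\otimes\mathbb C$ using the characters $\chi(v)=\xi^{v_1}\eta^{v_2}$ of $(\mathbb Z/N)^2$. The translation-invariant part is two-dimensional and lies in the radical. For $\chi\ne1$ the corresponding part is spanned by
$$c_\chi=\sum_v\chi(v)\big[(1-\eta^{-1})h_v-(1-\xi^{-1})u_v\big].$$
It is orthogonal to all parts except possibly that of $\bar\chi$, and
$$\omega(c_\chi,c_{\bar\chi})=\frac{N^2(1-\xi)(1-\eta)(\eta-\xi)}{\xi\eta}.$$
Call $\chi$ *regular* if $1,\xi,\eta$ are distinct. The regular characters form, say, $g$ conjugate pairs, and the other parts span the radical $V_0$. Thus $m(L)=\dim V_0+g$.

On functions on the grid, define
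$$(Kf)(v)=f(v)-z_1x_{h_v}f(v+(1,0))-z_2x_{u_v}f(v+(0,1)).$$
Disjoint directed cycles have the same primitive homology class, so a family of class $(a,b)$ has $\gcd(a,b)$ cycles. Therefore
$$\det K=\sum_{a,b}(-1)^{\gcd(a,b)}Z_{ab}\,z_1^{Na}z_2^{Nb}.$$
For regular $\chi$, let $F_\chi$ be the value of $\det K$ at
$$z_1=\frac{1-\eta}{\xi-\eta},\qquad z_2=\frac{\xi-1}{\xi-\eta}.$$

Put $x_e=\exp t_e$, and identify a chain $\sum\mu_e\,e$ with the linear form $\sum\mu_et_e$. At $t=0$ the operator $K$ is diagonal in the basis of characters, with eigenvalues $1-z_1\xi'-z_2\eta'$. These vanish for the characters $1$ and $\chi$. They vanish for no others, because the circles $|\zeta|=|z_1|$ and $|1-\zeta|=|z_2|$ meet in at most two points.

So the Taylor series of $F_\chi$ starts with a nonzero multiple of the determinant of the linearized $2\times2$ block belonging to $1,\chi$. The diagonal entries of this block are translation-invariant, hence lie in $V_0$. Up to the factor $-N^{-2}$, its off-diagonal entries are
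$$\sum_v\chi(v)(z_1\xi\,t_{h_v}+z_2\eta\,t_{u_v}),\qquad \sum_v\bar\chi(v)(z_1t_{h_v}+z_2t_{u_v}).$$
These are nonzero multiples of $c_\chi$ and $c_{\bar\chi}$. Thus the lowest term of $F_\chi$ is a nonzero multiple of $c_\chi c_{\bar\chi}$, plus a polynomial in the forms from $V_0$.

Take one $F_\chi$ for each conjugate pair, and the functions $x^\mu-1$ for $\mu$ in a basis of the radical. Their lowest terms are algebraically independent. So these $m(L)$ functions are algebraically independent. ∎

### 4.2 Drawing a round graph in the grid

**Proposition 6.** *Every round graph satisfies condition (1).*

*Proof.* Extend a round labelling periodically to $\mathbb Z$, and put $f(i)=i+d_i^+$. This function is nondecreasing. Indeed, if $f(i)\ge i+2$, then the interval $N^-(f(i))$ contains $i$ and hence $i+1$, so $f(i+1)\ge f(i)$.

Suppose $i$ is the $q_i$-th element of its level set of $f$, so that $1\le q_i\le n$. Put
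$$N=2n(n+1),\qquad \ell_i=2(n+1)i,\qquad r_i=2(n+1)f(i)+2q_i .$$
Both sequences consist of even integers, are strictly increasing, and increase by $N$ when $i$ increases by $n$. Also $0<r_i-\ell_i<N$, and no $\ell_i$ equals an $r_j$.

Let $R$ be row $0$ of the grid, and let $J_i\subset R$ be the directed path from $\ell_i$ to $r_i$. For distinct vertices $i,j$,
$$i\to j\iff \ell_j\in J_i\iff r_i\in J_j,\tag{4.2}$$
since each condition says that $i<j\le f(i)$ for suitable lifts.

Put $c_i(y)=\min(\ell_i+y,r_i)$. Let $\pi_i$ be the following directed path. It leaves $(\ell_i,0)$ vertically. In each row $y=1,\dots,N-1$ it moves from column $c_i(y-1)$ to column $c_i(y)$ and then goes up. It ends at $(r_i,N)=(r_i,0)$. These $n$ paths are vertex-disjoint, because
$$c_i(y)\le c_i(y-1)+1<c_{i+1}(y-1).$$

Put $\gamma_i=\pi_i-J_i\in L$. We have $\omega(\pi_i,\pi_j)=\omega(J_i,J_j)=0$. For $i\neq j$, only the first and last edges of $\pi_j$ can pair with $J_i$, and (4.2) gives $\omega(J_i,\pi_j)=-\frac12A_{ij}$. Hence
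$$\omega(\gamma_i,\gamma_j)=A_{ij}.$$
The first edge of $\pi_i$ occurs in $\gamma_j$ with coefficient $\delta_{ij}$. So the $\gamma_i$ form a basis of a direct summand $L'$ of $L$.

Give weight $0$ to the edges of $R$ and of the $\pi_i$, and weight $1$ to all other edges. The only cycle family of weight zero and class $(1,0)$ is $R$. A family of weight zero and class $(1,1)$ uses exactly one $\pi_i$ and closes up along $R$, so it equals $R+\gamma_i$. Therefore
$$\operatorname{in}(Z_{11}/Z_{10})=\sum_ix^{\gamma_i}.$$
By Proposition 5 and Lemmas 2 and 3, this function is integrable in $\mathbb C(L')$. Under the Poisson isomorphism $x^{\gamma_i}\mapsto x_i$ it becomes $H$. ∎

Proposition 6 and Lemma 4 prove (4)⇒(1).

## 5. The obstruction

We study the holonomy of a two-species orbit, in the spirit of [Z, MRS, AZ]. Here the linear holonomy is trivial, and the obstruction comes from its nonlinear terms.

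### 5.1 The holonomy of an edge

Fix an edge $a\to b$. For $k\ne a,b$ put
$$\alpha_k=A_{kb},\qquad\beta_k=A_{ak},\qquad\delta_k=\alpha_k+\beta_k,\qquad y_k=x_kx_a^{-\alpha_k}x_b^{-\beta_k}.$$
The $y_k$ commute with $x_a$ and $x_b$, and
$$\{y_k,y_l\}=P_{kl}y_ky_l,\qquad P_{kl}=A_{kl}-\alpha_k\beta_l+\beta_k\alpha_l .\tag{5.1}$$
Write $x_a=\sigma z$ and $x_b=\sigma(1-z)$, and put
$$\phi_k=z^{\alpha_k}(1-z)^{\beta_k},\qquad\psi_k=\frac{\phi_k}{z(1-z)} .$$
Then
$$H=\sigma+\sum_k\sigma^{\delta_k}\phi_ky_k,\qquad \dot z=z(1-z)\,\sigma\,\partial_\sigma H .$$

The curve $\Gamma=\{\sigma=1,\ y=0,\ z\ne0,1\}$ is a complex orbit, and $(z,H,y)$ are coordinates near it. On a level set of $H$, solve for $\sigma=\sigma(z,y)$. Implicit differentiation turns the equations of motion into
$$\frac{dy_k}{dz}=\{y_k,h(z)\},\qquad h(z)=-\frac{\log\sigma(z,y)}{z(1-z)},\tag{5.2}$$
with the bracket (5.1). On $H=1$, expansion gives
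$$h=\sum_k\psi_ky_k+\frac12\sum_{k,l}(1-\delta_k-\delta_l)\phi_k\psi_l\,y_ky_l+O(y^3).\tag{5.3}$$

For $j=0,1$, take a loop in $\Gamma$ that runs from $z=\frac12$ along the real segment, goes once counterclockwise around $z=j$, and returns. These loops can be chosen inside any given neighbourhood of $\Delta_{ab}$. Let $g_j$ be their holonomy germs on the transversal $\Sigma=\{z=\frac12\}$.

The $g_j$ preserve $H$ and are tangent to the identity, since the right side of (5.2) is $O(y^2)$. So $g_j=\exp Y_j$ for formal vector fields $Y_j$ vanishing to second order, with $Y_j(H)=0$.

Put $D_F=\{\cdot,F\}$, so that $[D_F,D_{F'}]=D_{\{F',F\}}$. Iterating (5.2) on $H=1$ gives
$$g_j^*=1+\oint D_{h(z)}\,dz+\iint_{z_1<z_2}D_{h(z_1)}D_{h(z_2)}\,dz_1dz_2+\cdots,$$
where $z_1<z_2$ refers to the order along the loop. By the Magnus expansion, the logarithm of this operator is a formally convergent sum of integrals of commutators. Hence $Y_j|_{H=1}=2\pi i\,D_{\Phi_j}$ for a formal series $\Phi_j(y)$ with
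$$2\pi i\,\Phi_j=\oint h\,dz+\frac12\iint_{z_1<z_2}\{h(z_2),h(z_1)\}\,dz_1dz_2+O(y^3).\tag{5.4}$$
In particular,
$$\Phi_j=\sum_k\rho_k^jy_k+O(y^2),\qquad\rho_k^j=\operatorname{Res}_{z=j}\psi_k .\tag{5.5}$$

**Lemma 7.**

(i) *If $X$ is integrable by quadratures near $\Delta_{ab}$, then $\Phi_0,\Phi_1$ generate a solvable Lie algebra.*

(ii) *If $X$ has $n-1$ independent meromorphic first integrals there, then $\Phi_0,\Phi_1$ are Casimirs.*

*Proof.* Each $\Omega_i$ is closed and satisfies $\iota_X\Omega_i=0$. In every flow box it is therefore pulled back from the local space of orbits. So it defines a meromorphic form $\Theta/Q$ on $\Sigma$, with $\Theta,Q$ holomorphic, which is invariant under $g_j$.

Put $g^t=\exp(tY_j)$. The Taylor coefficients of $Q\,(g^t)^*\Theta-(Q\circ g^t)\,\Theta$ are polynomials in $t$ that vanish at all integers. They vanish identically, so $\mathcal L_{Y_j}\Omega_i=0$.

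The same argument shows that $Y_j$ kills every meromorphic first integral. Under the hypothesis of (ii) this forces $Y_j=0$, which proves (ii).

For (i), let $\mathfrak g$ be the Lie algebra generated by $Y_0,Y_1$. For $Y,Y'\in\mathfrak g$, Cartan's formula gives
$$\iota_{[Y,Y']}\Omega_i=d\,\iota_Y\iota_{Y'}\Omega_i .$$
Extend $Y,Y'$ to a flow box, constantly along the flow, and use $\Omega_i=\Omega_{i-1}\wedge\theta_i$ there, with $\Omega_0=1$. The right side then vanishes whenever $\iota_Y\Omega_{i-1}=\iota_{Y'}\Omega_{i-1}=0$. By induction, every $Y$ in the $i$-th derived algebra $\mathfrak g^{(i)}$ satisfies $\iota_Y\Omega_i=0$.

Since $\Omega_{n-1}$ is a nonzero form of top degree on $\Sigma$, we get $\mathfrak g^{(n-1)}=0$. Now restrict to $H=1$ and use that the kernel of $F\mapsto D_F$ is central. ∎

Order the monomials in $y$ by total degree, breaking ties by any total order compatible with multiplication.

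**Lemma 8.** *If a Lie subalgebra of $\mathbb C[[y]]$ contains elements $F,F'$ with lowest monomials $y^\mu,y^\nu$ and $P(\mu,\nu)\ne0$, then it is not solvable.*

*Proof.* The elements $\{F,\{F,F'\}\}$ and $\{F,F'\}$ have lowest monomials $y^{2\mu+\nu}$ and $y^{\mu+\nu}$. Also $P(2\mu+\nu,\mu+\nu)=P(\mu,\nu)$. So the derived algebra satisfies the same hypothesis. ∎

Setting some $y_k$ to zero is a Poisson homomorphism. To prove non-solvability, we may therefore discard any variables we wish.

### 5.2 The quadratic terms

Suppose that for all retained variables, $\psi_k$ has a rational primitive $\Psi_k$. Then (5.3) and (5.4) give
$$\Phi_j=\frac12\sum_{k,l}\big(\operatorname{Res}_{z=j}R_{kl}\big)\,y_ky_l+O(y^3),\qquad R_{kl}=(1-\delta_k-\delta_l)\phi_k\psi_l+P_{kl}\psi_k\Psi_l .$$
These residues are symmetric in $k,l$. The formula applies to vertices $p,r,s$ in the following positions.

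| vertex | position | $(\alpha,\beta)$ | $\phi$ | $\psi$ | $\Psi$ |
|---|---|---|---|---|---|
| $p$ | $a\to p\to b$ | $(1,1)$ | $z(1-z)$ | $1$ | $z$ |
| $r$ | $a,b\to r$ | $(-1,1)$ | $(1-z)/z$ | $z^{-2}$ | $-1/z$ |
| $s$ | $s\to a,b$ | $(1,-1)$ | $z/(1-z)$ | $(1-z)^{-2}$ | $1/(1-z)$ |

Here $P_{pr}=A_{pr}-2$, $P_{ps}=A_{ps}+2$ and $P_{rs}=A_{rs}$. The diagonal terms
$$R_{pp}=-3z(1-z),\qquad R_{rr}=\frac{1-z}{z^3},\qquad R_{ss}=\frac z{(1-z)^3}$$
have no residues. The others are
$$R_{pr}=1+\frac{1-A_{pr}}z,\qquad R_{ps}=1+\frac{1-A_{sp}}{1-z},\qquad R_{rs}=\frac1{z(1-z)}-\frac{A_{sr}}{z^2(1-z)} .$$
Hence
$$\begin{aligned}\Phi_0&=(1-A_{pr})\,y_py_r+(1-A_{sr})\,y_ry_s+O(y^3),\\ \Phi_1&=-(1-A_{sp})\,y_py_s-(1-A_{sr})\,y_ry_s+O(y^3).\end{aligned}\tag{5.6}$$
If only $y_p,y_r$ are retained, (5.6) holds with $y_s=0$.

### 5.3 Proof of (2)⇒(3)

Take a bad configuration with vertex $a$, tangle $C$ and splitting vertex $s$. Reversing all edges replaces $X$ by $-X$, so we may assume $C\subseteq N^+(a)$. We will choose $b\in C$ so that the series $\Phi_0,\Phi_1$ of the edge $a\to b$ generate a non-solvable Lie algebra. By Lemma 7, condition (2) then fails.

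Discard all variables outside the configuration. For any choice of $b$ we have $\beta_s\in\{0,-1\}$. If $\beta_s=0$ then $\rho_s^1=-1$, and if $\beta_s=-1$ then $\rho_s^1=\alpha_s-1$. So
$$\rho_s^1\ne0\quad\text{unless }s\to a\text{ and }s\to b.\tag{5.7}$$

**Case 1: $C$ is a non-adjacent pair.** Write $C=\{b,k\}$ with $A_{sb}<A_{sk}$. Then $\rho_s^1\ne0$. Also $\psi_k=1/z$, so $\rho_k^0=1$ and $\rho_k^1=0$. By (5.5), the span of $\Phi_0,\Phi_1$ contains series $y_k+O(y^2)$ and $y_s+O(y^2)$. Since $P_{ks}=A_{sb}-A_{sk}\ne0$, Lemma 8 applies.

Now let $C=\{p,b,r\}$, with $p\to b\to r$ and $A_{pr}\ne1$. Then $p,r$ are in the positions of the table. If $p,r$ are non-adjacent, we may assume $A_{sp}=A_{sr}$ by Case 1. If $C$ is a directed triangle, label it so that $A_{sb}$ is minimal; in particular $A_{sb}\ne1$. In both situations
$$A_{sp}+A_{sr}-2A_{sb}\ne0.\tag{5.8}$$

**Case 2: $\rho_s^1\ne0$.** The lowest monomial of $\Phi_1$ is $y_s$. By (5.5), and (5.6) with $y_s=0$,
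$$\Phi_0-\frac{\rho_s^0}{\rho_s^1}\Phi_1=(1-A_{pr})\,y_py_r+y_s\cdot(\text{linear form})+O(y^3).$$
Among monomials of equal degree, put those with a smaller power of $y_s$ first. The lowest monomial of this series is then $y_py_r$. By (5.1), $P_{sp}+P_{sr}$ equals the nonzero number (5.8), so Lemma 8 applies.

**Case 3: $\rho_s^1=0$.** By (5.7), $s\to a,b$. So $C$ is not a directed triangle, and we have $A_{pr}=0$ and $A_{sp}=A_{sr}=c$ with $c\in\{0,-1\}$. Among monomials of equal degree, put those with a larger power of $y_p$ first. By (5.6), the lowest monomials of $\Phi_0$ and $\Phi_1$ are $y_py_r$ and $y_py_s$. Their pairing is
$$P_{ps}+P_{rp}+P_{rs}=4-2c\ne0,$$
so Lemma 8 applies.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

**Sufficiency.** If $\operatorname{rank}A\le2$, the monomial Casimirs and $H$ suffice. Otherwise it is enough to treat the reduction of $G$. Indeed, the sums of variables with equal rows satisfy the reduced system, while ratios of such variables, and the variables of isolated vertices, are first integrals.

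In a transitive tournament $1\to\dots\to m$, put
$$S=x_1+\dots+x_m,\qquad Q_j=\frac{x_1+\dots+x_j}{x_{j+1}+\dots+x_m}\quad(1\le j<m).$$
Then $\dot Q_j=SQ_j$. So $S$ and the $Q_j/Q_1$ ($j\ge2$) are $m-1$ independent integrals, which recovers the superintegrability proved in [KKQTV].

Now add a source $a$ and a sink $k$, joined to all $m$ vertices but not to each other. We still have $\dot Q_j=SQ_j$, and also $\dot x_a=Sx_a$ and $\dot x_k=-Sx_k$. So $H$, $x_ax_k$ and the $Q_j/x_a$ are $m+1$ independent integrals.

**Necessity.** Write $A_k$ for row $k$ of $A$. Let $a\to b$ be an edge and $k$ a third vertex. If $\{a,b,k\}$ is not a transitive tournament, then $\alpha_k=0$, or $\beta_k=0$, or $\alpha_k=\beta_k=-1$. In each case one of $\rho_k^0,\rho_k^1$ is nonzero. Lemma 7(ii) and (5.5) then give $P_{kl}=0$ for all $l$. Thus:

> (S) Either $\{a,b,k\}$ is a transitive tournament, or $A_k=\alpha_kA_a+\beta_kA_b$.

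Property (S) passes to the reduction. So assume that the rows are nonzero and distinct, and that $\operatorname{rank}A\ge4$. Let $\Pi$ be the plane spanned by $A_a,A_b$.

We claim that a third row $A_k\in\Pi$ equals $-A_a$ or $-A_b$. Such a row is $\alpha_kA_a+\beta_kA_b\ne0$. So $k$ is adjacent to $a$ or $b$, and the rows of that edge also span $\Pi$. Choose $l$ with $A_l\notin\Pi$. By (S), $l$ is adjacent to $a$, $b$ and $k$. Hence $A_{kl}=\alpha_kA_{al}+\beta_kA_{bl}$ is odd, so exactly one of $\alpha_k,\beta_k$ is nonzero. Since the rows are distinct, the claim follows.

Suppose $G$ is not a transitive tournament. Then some edge and some third vertex do not form a transitive tournament. By (S) and the claim, after renaming there is a path $a\to b\to k$ with $A_k=-A_a$.

For any such path, every $l$ with $A_l\notin\Pi$ satisfies $a\to l\to k$. Otherwise $k\to l\to a$. As $l$ is adjacent to $b$, one of $\{a,b,l\}$ and $\{b,k,l\}$ would then be a directed triangle, contrary to (S).

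No vertex $q$ has $A_q=-A_b$. If one did, $k\to q\to a$ would be another such path, with the same plane $\Pi$, and we would get $k\to l$. So $a,b,k$ are the only vertices with rows in $\Pi$, and $a\to w\to k$ for every $w\ne a,k$.

In particular, $a,k$ is the only pair with opposite rows. By (S) and the claim, every triple that avoids $k$ and contains an edge is a transitive tournament. So $G-k$ is a transitive tournament with source $a$. The vertex $k$ is a sink adjacent to all vertices except $a$, as required. ∎

## 7. Proof of Corollary C

**(1)** The graph $B(n,k)$ is round.

**(2)** Sufficiency follows from Theorem A. Conversely, by §2, an integrable tournament is built from round tournaments without nontrivial modules. Consider one with $n\ge3$, and let $f$ be as in §4.2. If $f(i)=f(i+1)$, then $\{i,i+1\}$ is a module. So $f$ is strictly increasing. Since $f(i+n)=f(i)+n$, the difference $f(i)-i$ is constant, and the tournament is $B(2k+1,k)$.

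Next suppose that a substitution of $G_2$ into $G_1$ has an equilibrium with all coordinates positive. Its $G_2$-part $y$ satisfies $A(G_2)y=c\mathbf 1$ for some $c$. Multiplying by $y^{\mathsf T}$ gives $c=0$, and it follows that both $G_2$ and $G_1$ have positive equilibria. A single edge has none. So an integrable tournament with a positive equilibrium is built from the $B(2k+1,k)$ alone. The seven tournaments of [PG] have positive equilibria and are not of this form.

**(3)** Put $d=n-k-1$. In $\mathrm{LV}(n,k)$, for $i<j$, we have $i\to j$ if $j-i\le d$, and $j\to i$ otherwise. If $2k\le n$, then $n\le2d+2$ and the natural labelling is round. If $k=n-1$, the tournament is transitive, hence round.

In all other cases $d\ge1$ and $n\ge2d+3$. Take $a=2d+3$ and $s=d+3$. The directed triangle $1\to2\to d+2\to1$ lies in $N^+(a)$, and $s\notin N^+(a)$. Since $d+2\to s\to1$, the vertex $s$ splits the triangle. This is a bad configuration. ∎
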